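\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{The 3D index of torus knots and Seifert fibred spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{DGGconj}[thm]{The Dimofte--Gaiotto--Gukov Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
The 3D index is evaluated for all layered triangulations of torus knot complements and of small Seifert fibred spaces with boundary. This disproves and corrects a conjecture of Dimofte, Gaiotto and Gukov.
\end{abstract}

\maketitle

\section{Introduction}
The tetrahedron index
$$
I_\Delta(m,e)=\sum_{n\ge 0}\frac{(-1)^nq^{n(n+1)/2-(n+e/2)m}}{(q)_n(q)_{n+e}},
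$$
where
$$
(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i),\qquad (q)_n=(q;q)_n,\qquad 1/(q)_n=0\ \text{ for }n<0,
$$
is the building block of the 3D index of Dimofte, Gaiotto and Gukov \cite{DGG}. An ideal triangulation of a knot complement gives a family of $q$-series $\mathcal I(m,e)$. Each is a multiple sum of products of tetrahedron indices. For the figure-eight knot $\mathcal I(0,0)=1-2q-3q^2+2q^3+\cdots$. For the trefoil the sum collapses \cite{DGG}, \cite[\S11]{GHHR}:
$$
\mathcal I(m,e)=\delta_{e,3m}.
$$

Dimofte, Gaiotto and Gukov conjectured a similar formula for the $(a,b)$ torus knot. Celoria, Hodgson and Rubinstein \cite{CHR} proved it for $a=2$, using one specific triangulation of each knot complement. More recently Gang, Jeong, Kim and Lee \cite[\S4.6.1]{GJKL} proposed, without proof, a formula for the product of a pair of pants and a circle, and tested it by Dehn filling.

We evaluate the index for every torus knot and every layered triangulation. It is always $0$ or $1$, but the conjectured formula is wrong whenever $ab$ is even and $a,b>2$. The answer is stated in \S2. The method, a fixed point formula for mutation loops of finite order, is developed in \S3, where it also gives a new identity for each pair of Dynkin diagrams. Seifert fibred spaces with boundary are treated in \S4, and their Dehn fillings in \S5.

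\section{The torus knot conjecture}

We first collect the definitions and facts that are used later. Put $t=q^{1/2}$. All convergence is $t$-adic.

\begin{defn} For integers $u$ and $v$, let $K(u,v)=I_\Delta(-u,v)$.
\end{defn}

\begin{prop}
We have $K(u,v)=K(v,u)$,
\begin{equation}
\label{rec}
K(u,v)=t^vK(u-1,v)+t^uK(u,v+1),
\end{equation}
and, for $m\ge 0$,
\begin{equation}
\label{gen}
\sum_{v\in\Z}K(m+v,v)z^v=\frac{(-t^{1+m}z;q)_\infty}{(-t^{1+m}/z;q)_\infty}.
\end{equation}
\end{prop}
\begin{proof}
These are known, see \cite{DGG}, \cite{Gar}, and we quote the symmetry. Subtracting $t^vK(u-1,v)$ from $K(u,v)$ multiplies the $n$th summand by $1-q^{-n}$. Replacing $n$ by $n+1$ then gives \eqref{rec}. Euler's expansions of the two infinite products give \eqref{gen}.
\end{proof}

Two consequences of \eqref{gen} and the symmetry will be needed. With $w=\min(u,v)$,
\begin{equation}
\label{order}
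K(u,v)\in t^{|w|}\Z[[t]],\qquad\text{and}\qquad K(u,v)\equiv 1 \pmod t\quad\text{if }w=0.
\end{equation}
Also $z\to1/z$ inverts the right side of \eqref{gen}, so for all integers $m$ and $d$,
\begin{equation}
\label{orth}
\sum_{v\in\Z}K(m+v,v)K(m+v+d,v+d)=\delta_{d,0}.
\end{equation}

We use the normal surface form of the index \cite{GHHR}, \cite{CHR}. Let $\T$ be an ideal triangulation of an oriented $3$-manifold $M$ whose boundary consists of tori. Tetrahedron $j$ has three quadrilateral types, each facing a pair of opposite edges. Give them weights $(s_j,u_j,v_j)$, in the cyclic order determined by the orientation. The three pairs of edges then have shear parameters $(v_j-u_j,\ s_j-v_j,\ u_j-s_j)$. A system of weights $S$ is a \emph{$Q$-normal class} if the shear parameters around each edge of $\T$ sum to zero.

The \emph{tetrahedron solution} $T_j$ is $(1,1,1)$ in tetrahedron $j$ and zero elsewhere. The \emph{edge solution} $E_i$ gives each quadrilateral the number of times that it faces edge $i$. There are two linear maps on $Q$-normal classes, the boundary $\partial$ and the formal Euler characteristic $\chi$, with these properties (see \cite[\S2.1]{CHR}).
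\begin{enumerate}
\item[(Q1)] The intersection number of $\partial S\in H_1(\partial M)$ with a normal curve on $\partial M$ is the signed sum of the shear parameters at the corners which the curve cuts off. Equivalently, $\partial S$ is represented by the following cycle. Each side of each cusp triangle is oriented as the boundary of that triangle, and carries the weight of the quadrilateral facing the edge at the opposite corner. (The overall sign of $\partial$ will not matter.)
\item[(Q2)] The real classes with $\partial S=0$ are spanned by the $E_i$ and $T_j$.
\item[(Q3)] $\chi(E_i)=-2$ and $\chi(T_j)=-1$. For an embedded spun normal surface, $\chi$ is the usual Euler characteristic.
\end{enumerate}

\begin{defn} For $\gamma\in H_1(\partial M;\Z)$, the 3D index is
$$
\mathcal I^\gamma_\T=\sum_{\partial S=\gamma}(-t)^{-\chi(S)}\prod_j(-t)^{-s_j}K(u_j-s_j,v_j-s_j),
$$
summed over integer $Q$-normal classes modulo the $T_j$.
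\end{defn}

The index converges exactly when $\T$ is $1$-efficient \cite[Theorem 1.2]{GHRS}. For a knot with meridian $\mu$ and longitude $\lambda$, the series $\mathcal I(m,e)$ is $\mathcal I^{m\lambda+2e\mu}_\T$. For the $(a,b)$ torus knot we choose signs so that the Seifert fibre on the boundary is $\lambda+ab\mu$.

The conjecture below is from \cite{DGG}. It is recorded for $1$-efficient triangulations in \cite[Conjecture 12.1]{CHR}.

\begin{DGGconj}
\label{conj}
If $ab$ is even, the complement of the $(a,b)$ torus knot has index $\mathcal I(m,e)=\delta_{e,\,abm/2}$ for all integers $m$ and $e$.
\end{DGGconj}

A torus knot is fibred, so its complement has layered triangulations. Their definition is recalled in \S4, where the next theorem is proved.

\begin{thm}
\label{torusthm}
Let $2\le a<b$ be coprime. Every layered triangulation of the complement of the $(a,b)$ torus knot is $1$-efficient, and has index
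$$
\mathcal I(m,e)=\begin{cases}1&\text{if $2e=abm$, and either $m$ is even or $a=2$,}\\ 0&\text{otherwise.}\end{cases}
$$
\end{thm}

Thus Conjecture~\ref{conj} fails for every torus knot to which it applies, except those with $a=2$. The first case is the $(3,4)$ torus knot, for which $\mathcal I(1,6)=0$. The proof shows why. Each nonzero value counts a surface made of Seifert fibres. For odd $m$ this surface must contain a M\"obius band, and there is one only when $a=2$.

\section{New tetrahedron index identities}

Let $B=(b_{jk})$ be a skew-symmetric $n\times n$ integer matrix, and write $[y]_+=\max(y,0)$. A \emph{step} in direction $k$ starts from $x\in\Z^n$ and a pair of integers with $u-v=x_k$. It replaces $B$ by its mutation at $k$, and $x$ by $x'$, where
\begin{equation}
\label{step}
x'_k=-x_k,\qquad x'_j=x_j+u[b_{jk}]_+-v[-b_{jk}]_+\quad(j\ne k).
\end{equation}
Its weight is $K(u,v)$. The step with $\min(u,v)=0$ is the usual tropical mutation $\psi_k$. This is a piecewise linear, positively homogeneous bijection of $\R^n$.

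A \emph{mutation loop} is a list of directions $k_1,\dots,k_l$, followed by a relabelling of the indices, which returns $B$ to itself. Let $\psi$ be the composite of its tropical mutations and its relabelling. A \emph{closed path} is a point $x$ and a choice of $l$ steps which, after the relabelling, return to $x$. The loop is a \emph{period} if it returns the seed with principal coefficients to itself. It has \emph{finite order} if some power of it is a period.

\begin{thm}
\label{loopthm}
If a mutation loop has finite order, and $0$ is the only fixed point of $\psi$ in $\R^n$, then
$$
\sum_{\text{closed paths}}\ \prod_{i=1}^lK(u_i,v_i)=1.
$$
\end{thm}

Zamolodchikov periodicity supplies explicit examples. The tadpole Cartan matrix of type $T_r$ is that of type $A_r$ with its last diagonal entry changed to $1$.

\begin{thm}
\label{dynkinthm}
Let $C$ be a Cartan matrix of type $A$, $D$ or $E$ and rank $p$. Let $C'$ be one of type $A$, $D$, $E$ or $T$ and rank $r$. Then
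$$
\sum_{\substack{u,v\in\Z^{p\times r}\\ Cu=vC'}}\ \prod_{i=1}^p\prod_{j=1}^rI_\Delta(-u_{ij},v_{ij})=1.
$$
\end{thm}

For example, the pair $(A_1,T_r)$ gives
$$
\sum_{u\in\Z^r}\ \prod_{i=1}^r I_\Delta\Bigl(-u_i,\ 2\sum_{j=1}^r\min(i,j)u_j\Bigr)=1.
$$
The matrix $2\min(i,j)$ here is that of the Andrews--Gordon identities \cite{And}.

The sum in Theorem~\ref{loopthm} is the trace of an infinite matrix. We shall show that this matrix has finite order, and that such a trace cannot depend on $t$. We begin with the second point. Let $R$ be a commutative $\mathbb Q$-algebra and $\Omega\subset\Z^n$.

\begin{defn}
Let $\psi$ be a Lipschitz bijection of $\Omega$. A matrix $P=(P(y,x))_{y,x\in\Omega}$ over $R[[t]]$ is \emph{near} $\psi$ if for every $r$ there is a constant $c$ such that $P(y,x)\equiv0\pmod{t^r}$ whenever $|y-\psi(x)|>c$.
\end{defn}

Modulo $t^r$, such a matrix has finitely many nonzero entries in each row and column. So products of these matrices exist and are associative. If $P$ is near $\psi$ and $P'$ is near $\psi'$, then $P'P$ is near $\psi'\psi$.

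\begin{lem}
\label{tracelemma}
Let $U$ be near $\psi$, and let $U_0$ be its constant term in $t$. Suppose that $U_0(y,x)=0$ unless $y=\psi(x)$, and that $|\psi(x)-x|\to\infty$ as $x\to\infty$ in $\Omega$. If $U^N=1$ for some $N\ge1$, then $\Tr U$ converges and
$$
\Tr U=\Tr U_0.
$$
\end{lem}
\begin{proof}
We have $U_0^N=1$, so $\psi^N$ is the identity. As in the classical linearization of finite group actions, put
$$
G=\frac1N\sum_{j=0}^{N-1}U^jU_0^{N-j}.
$$
Then $UG=GU_0$, $G\equiv1\pmod t$, and $G$ is near the identity map. Hence $H=\sum_{j\ge0}(1-G)^j$ is inverse to $G$, and is also near the identity map. Consider
$$
\sum_{x,y\in\Omega}(GU_0)(x,y)\,H(y,x).
$$
If a term is nonzero modulo $t^r$, then $|x-\psi(y)|$ and $|y-x|$ are bounded in terms of $r$. So $|\psi(y)-y|$ is bounded, and there are finitely many such terms. We may therefore sum in either order. One order gives $\Tr(GU_0H)=\Tr U$. The other gives $\Tr(HGU_0)=\Tr U_0$.
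\end{proof}

For a direction $k$, let $F(x',x)$ be the total weight of the steps from $x$ to $x'$. If $b$ is column $k$ of $B$, then \eqref{step} says that
\begin{equation}
\label{drift}
x'=\psi_k(x)+\min(u,v)\,b.
\end{equation}
By \eqref{order}, $F$ is near $\psi_k$, and its constant term is the permutation matrix of $\psi_k$.

The step with parameters $(u,v)$ is undone by the step with parameters $(v,u)$ for the mutated matrix. So the reverse mutation has matrix $F^T$, and \eqref{orth} gives
\begin{equation}
\label{FFT}
F^TF=FF^T=1.
\end{equation}
The \emph{matrix of a loop} is the product $U$ of its matrices $F$ and the permutation matrix of its relabelling.

\begin{prop}
\label{periodprop}
The matrix of a period is the identity.
\end{prop}

The plan is that of Fock and Goncharov \cite{FG2} for Faddeev's quantum dilogarithm: show that $U$ commutes with an algebra whose commutant consists of scalars.

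\begin{proof}
Replace $B$ by $\left(\begin{smallmatrix}B&-I\\ I&0\end{smallmatrix}\right)$, with the new indices frozen. Deleting the new coordinates takes the new steps bijectively to the old ones and preserves weights. So it is enough to treat the enlarged matrix, which we again call $B$. It has determinant $1$.

Let $B_i$ be the matrix after $i$ mutations, and $U_i$ the product of the first $i$ matrices $F$. Let $\mathcal L_i$ be the quantum torus over $\Z[t^{\pm1}]$ with basis $X^a$, $a\in\Z^{2n}$, and product
$$
X^aX^c=t^{a^TB_i^{-1}c}X^{a+c}.
$$
These are the tori of successive quantum seeds in the sense of Berenstein and Zelevinsky \cite{BZ}. (Their $\Lambda$ is $-B_i^{-1}$, and their $q^{1/2}$ is $1/t$.) The exchange relations embed them in one skew field. Let $\mathcal A$ be generated by all quantum cluster variables, including the frozen ones. We use two results of \cite{BZ}. First, $\mathcal A\subset\mathcal L_i$ for all $i$ \cite[Corollary 5.2]{BZ}. Second, the quantum and classical exchange graphs coincide, so a period of the classical seed is a period of the quantum seed \cite[Theorem 6.1]{BZ}.

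Write $\delta_x$ for the unit column vectors. The formula
$$
\rho_i(X^a)\delta_x=t^{a^TB_i^{-1}x}\delta_{x+a}
$$
represents $\mathcal L_i$ by matrices with finite rows and columns. We claim that
\begin{equation}
\label{inter}
U_i\,\rho_0(f)=\rho_i(f)\,U_i,\qquad f\in\mathcal A.
\end{equation}

Assume \eqref{inter} for $i$, and let $k$ be the next direction. Drop the subscript $i$, and use primes for $i+1$. Let $b$ be column $k$ of $B$, and put $a_\pm=-e_k+[\pm b]_+$, so that $a_-=a_+-b$. With $X_j=X^{e_j}$, the exchange relations are
$$
X_j'=X_j\ \ (j\ne k),\qquad X_k'=X^{a_+}+X^{a_-},\qquad X_k=X'^{\,a_+}+X'^{\,a_-}.
$$
Let $L$ be the linear involution with $Le_k=a_+$ and $Le_j=e_j$ for $j\ne k$. Then $Lb=b$, $B'=LBL^T$, and
$$
F\delta_x=\sum_vK(x_k+v,v)\,\delta_{Lx+vb}.
$$
We also have
$$
(La)^TB'^{-1}(Lc)=a^TB^{-1}c,\qquad a^TB^{-1}b=a_k,\qquad b^TB^{-1}x=-x_k.
$$
These formulas give
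\begin{equation}
\label{local}
F\rho(g)=\rho'(g)F\qquad\text{for } g=X_j^{\pm1}\ (j\ne k),\quad g=X_k,\quad g=X_k'.
\end{equation}
To check this, apply both sides to $\delta_x$.
\begin{enumerate}
\item For $g=X_j$, both give $t^{e_j^TB^{-1}x}\sum_vK(x_k+v,v)\delta_{Lx+e_j+vb}$. The case $g=X_j^{-1}$ is the same with $-e_j$.
\item For $g=X_k$, the coefficients of $\delta_{Lx+a_++vb}$ are $t^{e_k^TB^{-1}x}$ times the two sides of \eqref{rec}, with $u=x_k+v+1$.
\item For $g=X_k'$, the coefficients of $\delta_{Lx+e_k+vb}$ are $t^{a_+^TB^{-1}x-v}$ times the two sides of \eqref{rec}, with $u=x_k+v$.
\end{enumerate}

The entries of $\rho(g)$ are unbounded, so \eqref{local} cannot be composed without an argument. Call a column vector \emph{null} if its entries tend to $0$. Let $g$ be $X_k$, $X_k'$, or a Laurent polynomial in the $X_j$, $j\ne k$. We show that
\begin{equation}
\label{assoc}
F(\rho(g)\xi)=\rho'(g)(F\xi)\qquad\text{for every null }\xi.
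\end{equation}
Row $y$ of $F$ is supported on the points $Ly-vb$, $v\in\Z$. By \eqref{order}, its entry there is divisible by $t^{|v|-|y_k|}$. In row $Ly-vb$, the only nonzero entry of $\rho(X^a)$ is $t^{a^TB^{-1}Ly-va_k}$. Every monomial of $g$ has $|a_k|\le1$, so the products of these two entries are bounded as $v$ varies. Thus the terms of the double sum for entry $y$ of $F\rho(g)\xi$ tend to $0$. It may be rearranged, and \eqref{assoc} follows from \eqref{local}.

Now let $f\in\mathcal A$. Since $f\in\mathcal L\cap\mathcal L'$, separating it by degree in $X_k$ gives a finite sum
$$
f=\sum_{d\ge0}c_dX_k^d+\sum_{d>0}c_{-d}X_k'^{\,d},
$$
where each $c_d$ is a Laurent polynomial in the $X_j$, $j\ne k$ (see \cite[\S5]{BZ}). Take $\xi=U_i\delta_x$. For any $h\in\mathcal A$, the vector $\rho(h)\xi=U_i\rho_0(h)\delta_x$ is a finite combination of columns of $U_i$, so it is null. This applies to $h=X_k^d$ and $h=X_k'^{\,d}$. We may therefore use \eqref{assoc} on each term of $f$, one factor at a time. The result is $F(\rho(f)\xi)=\rho'(f)F\xi$, which is \eqref{inter} for $i+1$.

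At the end of a period the quantum seed returns, so $U$ commutes with every $\rho_0(X_j)$. The same holds for $U^T$, which is the matrix of the reversed period. Transposing, $U$ commutes with every $\rho_0(X_j)^T$. Hence it commutes with the diagonal matrices
$$
\rho_0(X_j)^T\rho_0(X_j)=\operatorname{diag}\bigl(q^{(B^{-1}x)_j}\bigr),\qquad 1\le j\le 2n.
$$
These separate the points $x$, so $U$ is diagonal. It commutes with the weighted shifts $\rho_0(X_j)$, so it is a scalar. The scalar is $\pm1$ by \eqref{FFT}. It is $1$ because $U$ is a permutation matrix modulo $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loopthm}]
The map $\psi$ is continuous and positively homogeneous, and it fixes only $0$. So $|\psi(x)-x|\ge\epsilon|x|$ for some $\epsilon>0$. If a closed path has nonzero weight modulo $t^r$, then $|\min(u_i,v_i)|<r$ for all $i$. By \eqref{drift}, its starting point has $|\psi(x)-x|$ bounded in terms of $r$. There are finitely many such paths, so the sum converges to $\Tr U$.

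By Proposition~\ref{periodprop}, $U^N=1$ for some $N$. Lemma~\ref{tracelemma} shows that $\Tr U$ is the number of integer fixed points of $\psi$, which is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dynkinthm}]
First let $C$ and $C'$ belong to Dynkin diagrams $\Gamma$ and $\Gamma'$ of type $A$, $D$ or $E$. Colour the vertices of $\Gamma\times\Gamma'$ black and white, with neighbours coloured differently. For black $k$, put $b_{jk}=-b_{kj}=1$ if $j$ is a neighbour of $k$ along $\Gamma$, and $b_{jk}=-b_{kj}=-1$ if it is a neighbour along $\Gamma'$. The other entries are zero.

Mutation at all black vertices changes $B$ to $-B$, and mutation at all white vertices then restores it. Keller \cite{Kel} proved that a power of this loop acts trivially on $Y$-seeds. That power is a period, by Nakanishi's synchronicity theorem \cite{Nak}.

Each vertex $k$ has one step. It changes $x_k$ from $u_k-v_k$ to $v_k-u_k$, adds $u_k$ at the neighbours along $\Gamma$, and subtracts $v_k$ at the neighbours along $\Gamma'$. So closed paths correspond to solutions of
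$$
v_k-u_k+\sum_{j\sim_\Gamma k}u_j-\sum_{j\sim_{\Gamma'}k}v_j=u_k-v_k\qquad\text{for all }k.
$$
This is $Cu=vC'$. A fixed point of $\psi$ gives a real solution with $u_kv_k=0$ for all $k$. Then the positive definite form $C^{-1}\otimes C'$ vanishes at $v$, so $u=v=0$ and $x=0$. Theorem~\ref{loopthm} applies.

For type $T_r$, take $\Gamma'=A_{2r}$. Its reflection exchanges the colours and changes $B$ to $-B$. Use the loop which mutates at the black vertices and then reflects. Its square is the previous loop, so it has finite order. Its closed paths are the solutions above that are invariant under the reflection. These are the solutions of $Cu=vC'$ for the tadpole matrix $C'$, which is also positive definite.
\end{proof}

\section{Seifert fibred spaces}

Let $M$ be an oriented Seifert fibred space over a sphere with $\nu$ holes, $1\le\nu\le3$, having $3-\nu$ exceptional fibres. We exclude the case of two exceptional fibres both of multiplicity $2$. Apart from the solid torus and the thickened torus, any other Seifert fibred space with boundary contains an essential torus or a Klein bottle, and so has no $1$-efficient triangulation \cite{GHRS}.

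The manifold $M$ fibres over the circle. In any such fibration the fibre $\Sigma$ can be made transverse to the Seifert fibres \cite[Chapter VI]{Jaco}. We take $\Sigma$ to be connected and regard it as a punctured surface. The monodromy $\phi$ has finite order $N$, and $O=\Sigma/\langle\phi\rangle$ is the base orbifold. We give $\Sigma$ a $\phi$-invariant complete hyperbolic metric of finite area. Let $f_i$ be the class of a Seifert fibre on the $i$th boundary torus.

A \emph{layered triangulation} of $M$ is given by ideal triangulations
$$
\tau_0,\ \tau_1,\ \dots,\ \tau_l=\phi(\tau_0)
$$
of $\Sigma$, each obtained from the previous one by a flip. One flat tetrahedron is inserted for each flip. We extend the sequence by $\tau_{j+l}=\phi(\tau_j)$, and require that each arc survives only finitely many steps. Self-folded triangles are allowed. Such sequences exist, because the graph of flips is connected and any arc can be removed by flips.

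\begin{thm}
\label{seifertthm}
Every layered triangulation $\T$ of $M$ is $1$-efficient. Its index $\mathcal I_\T^\gamma$ is zero unless $\gamma=k_1f_1+\dots+k_\nu f_\nu$ for some integers $k_i$. In that case
$$
\mathcal I_\T^\gamma=\begin{cases}1&\text{if $k_1+\dots+k_\nu$ is even, or $M$ has a fibre of multiplicity $2$,}\\0&\text{otherwise.}\end{cases}
$$
\end{thm}

Theorem~\ref{torusthm} is the case $\nu=1$, with multiplicities $a$ and $b$ and with $f_1=\lambda+ab\mu$.

We need a version of the steps \eqref{step} which records the boundary class. A state on a triangulation $\tau$ is an integer $x_e$ for each arc $e$. Suppose a flip takes place in a quadrilateral with vertices $1,2,3,4$ in anticlockwise order, and replaces $13$ by $24$. A step chooses integers with $u-v=x_{13}$. It gives $24$ the value $v-u$, adds $u$ to the sides $23$ and $41$, and subtracts $v$ from the sides $12$ and $34$. If two sides are the same arc, both changes are made.

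Straighten the arcs to geodesics, and let $C_p$ be the horocycle of length $1$ around the puncture $p$. Each end of an arc marks a point on some $C_p$. At each vertex of the quadrilateral, the end of a diagonal lies between the ends of two sides. Define a $1$-chain $Z$ on the horocycles as follows. At each of the four vertices, take
\begin{enumerate}
\item $v$ times the path from the end of $12$ or $34$ to the end of the diagonal, and
\item $u$ times the path from the end of the diagonal to the end of $23$ or $41$.
\end{enumerate}
Let $D(x)$ be the $0$-chain with coefficient $x_e$ at each end of each arc $e$. Then
\begin{equation}
\label{chain}
\partial Z=D(x')-D(x).
\end{equation}
In particular the total coefficient $m_p(x)$ of $D(x)$ on $C_p$ is unchanged by a step.

The boundary tori of $M$ correspond to the $\phi$-orbits of punctures. Let $\theta_i(Z)$ be the signed length of the part of $Z$ in the $i$th orbit. Give the step the weight
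$$
K(u,v)\,z_1^{\theta_1(Z)}\cdots z_\nu^{\theta_\nu(Z)}.
$$
The exponents are real, so the coefficient ring $R$ is the group algebra of $\R^\nu$ over $\mathbb Q$. Each flip now has a matrix $F$ over $R[[t]]$. As before, $F$ is near the tropical flip, given by $\min(u,v)=0$, and its constant term is supported on the graph of that map.

\begin{prop}
\label{flatprop}
The product of the matrices $F$ around any closed sequence of flips is the identity.
\end{prop}
\begin{proof}
Closed sequences of flips are generated by backtracks, squares and pentagons \cite{Har}, \cite[Theorem 3.10]{FST}. In a square, the two flips occur in quadrilaterals with disjoint interiors. Neither changes the diagonal of the other, so their matrices commute.

A backtrack or a pentagon takes place inside a polygon. Lift the polygon to the hyperbolic plane, where its sides are distinct. Without the $z_i$, the steps are then those of \eqref{step}, with $B$ the signed adjacency matrix of the sides and diagonals. The sequence is a period, so the product is $1$ by Proposition~\ref{periodprop}. (For the pentagon this is a form of the known pentagon identity \cite{DGG}, \cite{Gar}.)

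The lifted horocycles are lines, so the length form has a primitive on each. By \eqref{chain}, $\theta_i(Z)=h_i(x')-h_i(x)$, where $h_i$ is a linear function of the state depending only on the triangulation of the polygon. Thus the $z_i$ conjugate the product by a diagonal matrix, and it is still $1$.

Finally, neither the weights nor the changes made to the sides depend on the values on the sides. The product on $\Sigma$ is obtained by adding the changes on identified sides, so it is also $1$.
\end{proof}

Let $U$ be the product of the matrices $F$ from $\tau_0$ to $\tau_l$, followed by the identification of $\tau_l$ with $\tau_0$ by $\phi^{-1}$. Let $\psi$ be the corresponding tropical map. Since $\phi$ is an orientation-preserving isometry, it preserves the weights. So $U^N$ is the product from $\tau_0$ to $\tau_{Nl}=\tau_0$, and
\begin{equation}
\label{UN}
U^N=1.
\end{equation}

For $\mathbf m=(m_1,\dots,m_\nu)\in\Z^\nu$, let $\Omega_{\mathbf m}$ be the set of states on $\tau_0$ with $m_p(x)=m_i$ for all $p$ in the $i$th orbit. Both $U$ and $\psi$ restrict to $\Omega_{\mathbf m}$. Let $\lambda_i$ be a boundary circle of $\Sigma$ on the $i$th torus, and let $d_i$ be the order of its stabilizer in $\langle\phi\rangle$. We orient so that $f_i\cdot\lambda_i=d_i$.

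The length form on the horocycles is $\phi$-invariant. It therefore defines a closed $1$-form on the $i$th torus, which vanishes along the Seifert fibres. Its integral is again denoted by $\theta_i$. As $\theta_i(f_i)=0$ and $\theta_i(\lambda_i)=\pm1$, a class $\gamma$ is determined by the numbers $\gamma\cdot\lambda_i$ and $\theta_i(\gamma)$.

In each tetrahedron of $\T$, let $s_j$ be the weight of the quadrilateral facing the two diagonals.

\begin{prop}
\label{dictprop}
Closed paths correspond bijectively to integer $Q$-normal classes $S$ with all $s_j=0$. If a closed path starts in $\Omega_{\mathbf m}$, its class has $\partial S\cdot\lambda_i=m_i$, and its weight is
$$
\prod_iz_i^{\theta_i(\partial S)}\prod_jK(u_j,v_j).
$$
\end{prop}
\begin{proof}
Let $u_j$ face the sides $12$ and $34$, and let $v_j$ face $23$ and $41$. The shear parameters are then $v_j-u_j$ on both diagonals, $-v_j$ on $12$ and $34$, and $u_j$ on $23$ and $41$.

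Follow one arc from the flip which creates it to the flip which removes it. Its first value is the shear parameter of the first tetrahedron. Each later tetrahedron having it as a side adds its own shear parameter. The last step requires the resulting value to be $u-v$, which is minus the shear parameter of the last tetrahedron. This is exactly the condition that the shear parameters around the edge sum to zero, and the bijection follows.

Since $s_j=0$, the cycle in (Q1) is the sum of the chains $Z$ of the steps. View $\partial M$ as the mapping torus of $\bigcup_p C_p$, with the steps at successive heights. By \eqref{chain}, the cycle is formed by these chains together with vertical segments weighted by $D(x)$. The vertical segments run along Seifert fibres and contribute nothing to $\theta_i$. They cross $\lambda_i$ with total multiplicity $m_i$.
\end{proof}

To find the fixed points of $\psi$ we use Thurston's shear coordinates, in the form given in \cite{FG1}. States on $\tau$ correspond bijectively to \emph{integral laminations}. Such a lamination is a finite family of disjoint simple closed geodesics and simple geodesics between punctures, with positive integer multiplicities. It also has a sign at each puncture where some leaf ends. The number $m_p$ is that sign times the number of ends at $p$. The tropical flip is the change of coordinates. So the integer fixed points of $\psi$ are the $\phi$-invariant laminations.

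\begin{prop}
\label{countprop}
The map $\psi$ has at most one fixed point in $\Omega_{\mathbf m}$. It has one exactly when each $k_i=m_i/d_i$ is an integer, and either $\sum k_i$ is even or $O$ has a cone point of order $2$. Moreover $|\psi(x)-x|\to\infty$ as $x\to\infty$ in $\Omega_{\mathbf m}$.
\end{prop}
\begin{proof}
Project an invariant lamination to $O$. Its leaves avoid the cone points of order greater than $2$, since otherwise a leaf would cross a rotated copy of itself. A leaf which reaches a cone point of order $2$ projects to a geodesic ending there. The orbifold $O$ has at most one cone point of order $2$. Deleting all cone points leaves a pair of pants, which has no essential non-peripheral simple closed curve. Hence there are no closed leaves.

At most one projected leaf, with some multiplicity, ends at the cone point of order $2$. Trade every two copies of it for the arc from the same puncture which encircles the cone point. We obtain a system of disjoint essential arcs in the pair of pants. It has at most one end at a cone point of order $2$, and no ends at the other cone points. Conversely, lifting such a system to $\Sigma$ and straightening it gives an invariant lamination, and the two operations are inverse.

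The system has $|m_i|/d_i$ ends at the $i$th puncture of $O$. An arc system in a pair of pants is determined by its three numbers of ends, which may be any non-negative integers with even sum. The signs of the lamination are those of the $m_i$. This proves the first two statements.

In particular $0$ is the only integer fixed point with all $m_p=0$. The real fixed points with all $m_p=0$ form a union of rational polyhedral cones, so $0$ is the only one of those too. By continuity and homogeneity,
$$
|\psi(x)-x|+\sum_p|m_p(x)|\ge\epsilon|x|
$$
for some $\epsilon>0$. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seifertthm}]
Each class modulo the $T_j$ has one representative with all $s_j=0$. The linear function $\chi(S)+\sum_js_j$ vanishes on every $T_j$ by (Q3). It also vanishes on every $E_i$, because each edge of $\T$ occurs as a diagonal exactly twice. By (Q2) it depends only on $\gamma=\partial S$. Calling its value $\chi_\gamma$, we have
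$$
\mathcal I_\T^\gamma=(-t)^{-\chi_\gamma}W(\gamma),\qquad W(\gamma)=\sum_{\substack{\partial S=\gamma\\ \text{all }s_j=0}}\ \prod_jK(u_j,v_j).
$$

Fix $\mathbf m$. As in the proof of Theorem~\ref{loopthm}, the last statement of Proposition~\ref{countprop} shows that only finitely many closed paths in $\Omega_{\mathbf m}$ have nonzero weight modulo $t^r$. So all the sums $W(\gamma)$ converge, and $\T$ is $1$-efficient. By Proposition~\ref{dictprop}, \eqref{UN} and Lemma~\ref{tracelemma},
$$
\sum_{\gamma:\ \gamma\cdot\lambda_i=m_i}W(\gamma)\prod_iz_i^{\theta_i(\gamma)}=\Tr\bigl(U|_{\Omega_{\mathbf m}}\bigr)=\sum_{\substack{x\in\Omega_{\mathbf m}\\ \psi(x)=x}}U_0(x,x).
$$
At a fixed point, $U_0(x,x)$ is a monomial in the $z_i$. Its $N$th power is $1$ by \eqref{UN}, so it equals $1$.

Different classes $\gamma$ on the left have different monomials. Hence $W(\gamma)=0$ unless all $\theta_i(\gamma)=0$. Since each $f_i$ is primitive, this condition says that $\gamma=\sum k_if_i$ with integers $k_i$. In that case $m_i=d_ik_i$, and $W(\gamma)$ is the number of fixed points given by Proposition~\ref{countprop}.

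It remains to show that $\chi_\gamma=0$ when there is a fixed point. Its tropical closed path has boundary class $\gamma$, and has $s_j=\min(u_j,v_j)=0$ for all $j$. So its class $S$ is an embedded spun normal surface. Every normal disc of $S$ runs from the two bottom faces of its tetrahedron to the two top faces. Thus $S$ is the suspension of the invariant lamination, a union of annuli and M\"obius bands. By (Q3), $\chi_\gamma=\chi(S)=0$.
\end{proof}

\section{Closed manifolds}

Gang and Yonekura \cite{GY} proposed that Dehn filling a boundary torus along a slope $\alpha$ replaces the index by
\begin{equation}
\label{GYsum}
\frac12\sum_{\alpha\cdot\gamma=0}(-1)^{|\gamma|}\bigl(t^{|\gamma|}+t^{-|\gamma|}\bigr)\mathcal I^\gamma
-\frac12\sum_{\alpha\cdot\gamma=\pm2}(-1)^{|\gamma|}\mathcal I^\gamma.
\end{equation}
Here $\gamma$ runs over the homology of that torus, and $|\gamma|$ is its number of components. The formula is proved in \cite{CHR} for suitable triangulations when another cusp remains. For a closed manifold it serves as a definition.

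Gang \cite{Gang} conjectured that the result vanishes for lens spaces, and is $0$, $1$ or divergent for all non-hyperbolic manifolds. Surgeries on the trefoil are computed in \cite{CHR}. Theorem~\ref{seifertthm} gives the value for every small Seifert fibred space over the sphere, when it is presented by filling Seifert fibres.

\begin{thm}
\label{closedthm}
Let $M$ and $\T$ be as in Theorem~\ref{seifertthm}. Fill each boundary torus along a slope $\alpha_i$ with $r_i=|\alpha_i\cdot f_i|\ge1$. Let $r_{\nu+1},\dots,r_3$ be the multiplicities of the exceptional fibres of $M$. Applying \eqref{GYsum} to each torus gives
$$
\begin{cases}
0&\text{if some $r_i=1$,}\\
4&\text{if $r_1=r_2=r_3=2$,}\\
2&\text{if the multiplicities are $2,2,r$ with $r>2$,}\\
1&\text{otherwise.}
\end{cases}
$$
\end{thm}
\begin{proof}
Only multiples $k_if_i$ contribute on the $i$th torus. Their coefficients in \eqref{GYsum} are $1$ for $k_i=0$, $-1/2$ for $k_i=\pm2$ when $r_i=1$, and $1/2$ for $k_i=\pm1$ when $r_i=2$. All other coefficients vanish. The index in Theorem~\ref{seifertthm} depends only on the parities of the $k_i$.

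If some $r_i=1$, the sum over $k_i$ is therefore zero. Otherwise each filling with $r_i=2$ gives total weight $1$ to each parity, and each filling with $r_i>2$ forces $k_i=0$. Suppose there are $s$ fillings with $r_i=2$. If $M$ has a fibre of multiplicity $2$, the sum is $2^s$. If not, it is the number of even subsets of an $s$-element set. Both cases agree with the stated values.
\end{proof}

The first case is that of lens spaces, including $S^3$ and $S^1\times S^2$, so their value is $0$ as Gang predicted. The values $2$ and $4$ occur for prism manifolds, and do not appear in the list in \cite{Gang}. The answer does not depend on which of the three fibres were drilled out. The theorem covers every surgery on every torus knot except the reducible one.

\section{Remarks}

We do not prove that the index is independent of the triangulation. One triangulation is enough to refute Conjecture~\ref{conj}. The corrected formula is proved here for all layered triangulations. It extends to any triangulation connected to one of these by $2$--$3$ and $0$--$2$ moves through $1$-efficient triangulations, since such moves preserve the index \cite{Gar}, \cite{GHRS}. Likewise, Theorem~\ref{closedthm} does not treat exceptional fillings of hyperbolic manifolds.

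The index of a mapping torus was written as a trace by Gang, Koh, Lee and Park \cite{GKLP}, for once-punctured torus bundles. A cluster formulation is used in \cite{GKRY}.

Gaiotto and Kim \cite[\S4.3]{GK} express the indices of certain three-dimensional gauge theories as traces of products of unitary quantum cluster transformations. They interpret these traces physically as counts of invariant line defects. Theorem~\ref{loopthm} is a rigorous statement of this kind.

Kato and Terashima \cite{KT} obtained the Nahm sums for pairs of Dynkin diagrams from mutation loops of square products. Theorem~\ref{dynkinthm} evaluates the corresponding bilateral sums. Such sums occur as specializations of superconformal indices of abelian Chern--Simons matter theories, see \cite{GYa}, \cite{GKPS}.

\end{document}
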